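\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
{\Large{\bf Charge return and information loss in\\[2mm]
fermion scattering off dilatonic black holes}}\\[.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $s$-wave scattering of one species of massless fermion off a magnetically
charged dilatonic black hole is solved for an arbitrary profile of the effective
coupling. Any nonzero barrier returns the whole charge of the fermion. Yet if
the capacitance $C$ of the hole is nonzero, a short enough pulse leaves all its
quantum information behind. The greatest rate at which quantum information can
be recovered, with free classical communication, is exactly $e^2/4\pi C$. The
loss does not need an unconventional regularization: with the conventional one,
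extremal holes of dilaton coupling $a$ preserve information if and only if
$a^2>1/2$, and the recovery rate is finite if and only if $a^2<1/3$.
\end{abstract}

\vspace{.5cm}
The question whether black holes destroy quantum information \cite{Hawk} can be
put most sharply in models which are simple enough to solve. One such model
describes a charged massless fermion approaching an extremal magnetic black
hole of dilaton gravity \cite{GibM,GHS} in the lowest partial wave. Classically
the fermion meets no barrier. At low energies the quantum problem reduces to the
Schwinger model with a coupling that grows along the throat of the hole.

Alford and Strominger \cite{AS} bosonized this model and found an infinitely
high barrier, and Peet, Susskind and Thorlacius \cite{PST} constructed the
resulting unitary S-matrix. Ghosh and Mitra \cite{GM} then pointed out that
other gauge invariant definitions of the current can make the barrier finite,
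and concluded that the fermion may disappear into the hole. The discussion has
since been extended to curved backgrounds \cite{Ghosh}, to anomalous and chiral
variants \cite{Rah}, and to holes and wormholes with many zero modes
\cite{Mald,FFT}. It is also known that a regular horizon makes the barrier
finite \cite{Yi}.

The argument for loss in \cite{GM} is that a {\it boson} can cross a finite
barrier. But a fermion is not a quantum of the boson field, and the argument
does not say what becomes of the fermion or how much information is lost.
Moreover, the effect goes away if the usual regularization is adopted. Here we
find the exact final state of a fermion for every barrier. We show that its
charge never stays in the hole, although its information can be lost
completely, and we calculate the best possible rate of recovery. We then
determine which extremal holes lose information in the usual regularization. As
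in \cite{AS,PST,GM}, the metric and the dilaton are fixed backgrounds and the
higher partial waves are left out.

The two dimensional Lagrangian density is
\begin{equation}
{\cal L}=\overline\psi\,(i\partial\!\!\!/+eA\!\!\!/)\,\psi
-\frac{1}{4g^2(x)}F^{\mu\nu}F_{\mu\nu},\label{L}
\end{equation}
with the exterior at $x\to+\infty$ and the throat at $x\to-\infty$. The
regularizations of \cite{GM} are labelled by a function $\Phi(x)$, the
conventional one being $\Phi=0$. This function acts as a finite $F^2$
counterterm \cite{Ghosh}. The physical content of the theory is one canonical
scalar field obeying
\begin{equation}
(\partial_t^2-\partial_x^2+V)\,\sigma=0,\qquad
V(x)=\frac{e^2}{\pi}\left(\frac1{g^2}+\frac{e^2\Phi}{\pi}\right)^{-1},
\label{V}
\end{equation}
and $\partial_x\sigma/\sqrt\pi$ is the charge density in units of $e$. We assume
that $V$ is continuous, nonnegative, not identically zero, and integrable at
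$+\infty$. No condition is imposed in the throat. A unit charge at the bottom of
the throat, if unscreened, would have the electrostatic energy
\begin{equation}
E_c=\frac{e^2}{2C}=\frac\pi2\int_{-\infty}^\infty V\,dx .\label{Ec}
\end{equation}
This defines the capacitance $C$ of the hole, with $C=0$ if the integral
diverges.

Some properties of the wave equation are needed first. For $\re s>0$, let $u$
and $f$ be the solutions of $\phi''=(s^2+V)\phi$ which are square integrable at
$-\infty$ and $+\infty$ respectively, with $f\simeq e^{-sx}$ at $+\infty$. Put
\begin{equation}
Y_-=\frac{u'}{su},\qquad Y_+=-\frac{f'}{sf},\qquad Z=\frac1{Y_++Y_-}.
\end{equation}
An integration by parts gives
\begin{equation}
sY_-(x,s)\,|u(x)|^2=\int_{-\infty}^x\left[\,|u'|^2+(s^2+V)|u|^2\right]dy,
\label{form}
\end{equation}
and there is a similar formula for $Y_+$ on $(x,\infty)$. Dividing by $s$, we
see that $Y_\pm$, and therefore $Z$, have positive real parts. They are
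analytic in $s$ and real for real $s$. Any function $P$ with these properties
has boundary values at $s=-i\omega$ for almost every $\omega$, and its Poisson
representation implies
\begin{equation}
P(s)\ge\frac2\pi\int_0^\infty\frac{s\,\re P(-i\omega)}{s^2+\omega^2}\,d\omega
\qquad(s>0).\label{Poisson}
\end{equation}
For real $s$, the quantity $sY_-$ is the minimum of the integral in
(\ref{form}) over functions equal to 1 at $x$. Hence $Y_-\to1$ as $s\to\infty$.
Also, $sY_-$ has a strictly positive limit as $s\to0$, provided that $V$ is
nonzero somewhere to the left of $x$.

At $s=-i\omega$ we normalize $u$ to unit incident amplitude and call it
\begin{equation}
U=\bar f-\rho(\omega)f,\qquad R=|\rho|^2,\qquad T=1-R .
\end{equation}
Thus $R$ and $T$ are the reflection and absorption probabilities of a boson.
The constancy of the Wronskians of $(\bar U,U)$, $(\bar f,f)$ and $(U,f)$ gives
\begin{equation}
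T=|U|^2\re Y_-,\qquad |f|^2\re Y_+=1,\qquad Uf=2Z .\label{Wr}
\end{equation}
Since $\re Z=|Z|^2(\re Y_++\re Y_-)$, it follows that
\begin{equation}
T\le4\re Y_+\re Z,\qquad |U|^2\le4\re Z .\label{TU}
\end{equation}

Now choose $x$ so that $V$ is nonzero somewhere to its left. Then $Z(s)/s$ stays
bounded as $s\to0$, and (\ref{Poisson}) shows that
$\int_0^\infty\re Z\,d\omega/\omega^2$ is finite. Applied to $Y_+$ at $s=1$, it
shows that $\int_0^1\re Y_+\,d\omega$ is finite. Using $T\le\sqrt T$,
(\ref{TU}) and the Schwarz inequality, we obtain
\begin{equation}
\int_0^1T\,\frac{d\omega}{\omega}\le
2\left(\int_0^1\re Y_+\,d\omega\right)^{1/2}
\left(\int_0^1\re Z\,\frac{d\omega}{\omega^2}\right)^{1/2}<\infty .\label{IR1}
\end{equation}
More is true if $\int^\infty x^2V\,dx<\infty$, as in the models of
\cite{AS,PST,GM}. Take $x\ge1$ so large that $\int_x^\infty y^2V\,dy\le1/4$. The
equation
\begin{equation}
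f(x)=e^{i\omega x}+\int_x^\infty\frac{\sin\omega(y-x)}{\omega}\,V(y)f(y)\,dy
\end{equation}
has a real kernel bounded by $yV(y)$, and iteration yields $|f|\ge2/3$ and
$|\im f|\le2\omega x$. As $(1-\rho)f=U+2i\im f$, the second inequality in
(\ref{TU}) leads to
\begin{equation}
\int_0^1|1-\rho|^2\,\frac{d\omega}{\omega^2}<\infty .\label{IR2}
\end{equation}

We turn to the quantum theory. The incoming and outgoing currents in the
exterior have the expansion
$j(v)=(2\pi)^{-1}\int_0^\infty\sqrt\omega\,[b(\omega)e^{-i\omega v}+{\rm h.c.}]\,d\omega$,
with canonical operators $b_{\rm in}$ and $b_{\rm out}$. Because (\ref{V}) is
linear, scattering theory on a line with two different ends \cite{DS} gives
\begin{equation}
b_{\rm out}=\rho\,b_{\rm in}+\sqrt T\,d,\qquad
c=\sqrt T\,b_{\rm in}-\bar\rho\,d .\label{split}
\end{equation}
Here $d$ describes waves coming up the throat, which are taken to be in their
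vacuum, and $c$ describes what is left in the hole.

Let the incident state be one fermion with wave function $\chi(E)$, $E>0$. The
operator $\sqrt\omega\,b_{\rm in}(\omega)$ lowers the energy of a fermion by
$\omega$ and cannot move it into the filled sea. Therefore
\begin{equation}
\big(b_{\rm in}(\omega)\chi\big)(E)=\omega^{-1/2}\chi(E+\omega).\label{shift}
\end{equation}
The states $|z\rangle$ with $\chi=e^{-zE}$, $\re z>0$, are thus coherent states
of amplitude $e^{-z\omega}/\sqrt\omega$. They are the Lorentzian pulses of
\cite{KKL}. They span the one fermion space, and
$\langle z|z'\rangle=1/(\bar z+z')$. Following the method of \cite{PST,DGF}, we
scatter these states one at a time. By (\ref{split}), each goes into a product
of coherent states,
\begin{equation}
S|z\rangle=|z\rangle_{\rm out}\otimes|z\rangle_{\rm hole},\label{prod}
\end{equation}
with amplitudes $\rho\,e^{-z\omega}/\sqrt\omega$ and
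$\sqrt T e^{-z\omega}/\sqrt\omega$.

Two coherent states belong to the same sector of the current algebra exactly
when their amplitudes differ by a square integrable function. By (\ref{IR1}),
$|z\rangle_{\rm hole}$ belongs to the vacuum sector. By (\ref{IR2}),
$|z\rangle_{\rm out}$ belongs to the sector of unit fermion number. Hence
{\it no nonzero barrier, however low, lets any charge remain in the hole}. If
$V$ has a long range tail in the exterior, so that (\ref{IR2}) is not
available, the outgoing state may carry an infrared cloud. The hole is still
neutral, and nothing below depends on (\ref{IR2}).

The final state can be written down explicitly. Normalized coherent states of
amplitudes $\beta,\beta'$ have the overlap
$\exp(-\frac12\|\beta-\beta'\|^2+i\im\int\bar\beta\beta')$. With suitable
positive normalization factors, this gives
\begin{equation}
\langle z|z'\rangle_{\rm hole}=K(s),\qquad
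\langle z|z'\rangle_{\rm out}=\frac1{sK(s)},\qquad
K(s)=\exp\int_0^\infty T e^{-s\omega}\frac{d\omega}\omega ,
\end{equation}
where $s=\bar z+z'$. The product of the two overlaps is $1/s$, so there is no
further $z$ dependent phase in (\ref{prod}).

Expanding the exponential shows that $K$ is the Laplace transform of the
positive measure
\begin{equation}
q=\delta_0+\sum_{n\ge1}\frac{\mu^{*n}}{n!},\qquad
\mu(d\omega)=T(\omega)\frac{d\omega}\omega,
\end{equation}
where $*$ denotes convolution. Next, by Frullani's integral,
\begin{equation}
\frac1{sK(s)}=\frac1{K(1)}\exp\int_0^\infty
R\,(e^{-s\omega}-e^{-\omega})\frac{d\omega}{\omega}.\label{KR}
\end{equation}
With an infrared cutoff this too is the transform of a positive measure, and
the property survives the removal of the cutoff. Call the measure $p$. Then
$p*q$ is Lebesgue measure on the half line. Since $q\ge\delta_0$, the measure
$p$ has a density with $0\le p(E)\le1$, and $p(E)\to1$ as $E\to0$.
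Differentiating (\ref{KR}) and inverting the transform, we find
\begin{equation}
E\,p(E)=\int_0^ER(\omega)\,p(E-\omega)\,d\omega .\label{Volt}
\end{equation}

We may now represent $|z\rangle_{\rm out}$ by the function
$\sqrt{p(\xi)}\,e^{-z\xi}$ in $L^2(d\xi)$, and $|z\rangle_{\rm hole}$ by
$e^{-z\eta}$ in $L^2(q)$, since all inner products are reproduced. Time
translation identifies $\xi$ and $\eta$ as the energies which are returned and
lost. By linearity and continuity, (\ref{prod}) becomes
\begin{equation}
(S\chi)(\xi,\eta)=\sqrt{p(\xi)}\;\chi(\xi+\eta)\label{S}
\end{equation}
for every incident wave function. All multiplicities of produced pairs are
included in this formula.

The point $\eta=0$, to which $q$ gives unit weight, is the vacuum of the hole.
So $p(E)$ is the probability that a fermion of energy $E$ leaves the hole
unexcited. By (\ref{shift}), such a fermion contains $d\omega/\omega$ bosons in
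each interval below $E$. The mean number lost is therefore
$\int_0^ET\,d\omega/\omega$, and the mean energy returned is
$\int_0^ER\,d\omega$. Together with (\ref{Volt}) and $p\le1$, this gives
\begin{equation}
\frac1E\int_0^ET\,d\omega\;\le\;1-p(E)\;\le\;\int_0^ET\,\frac{d\omega}\omega .
\label{bounds}
\end{equation}
If $T$ vanishes below some energy $E_0$, fermions below $E_0$ leave the hole
untouched and are mapped isometrically into the outgoing radiation. If it does
not, (\ref{bounds}) shows that the final state of the hole depends on the
energy of the fermion, and exact recovery is then impossible \cite{KL}. Thus
{\it the states of a fermion below the energy $E_0$ can be recovered outside if
and only if $T=0$ almost everywhere in $(0,E_0)$}.

The loss can in fact be complete. Suppose that
\begin{equation}
E_R=\int_0^\infty R\,d\omega
\end{equation}
is finite. We shall see below that $E_R\le E_c$. The outgoing sector then
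contains a normalized coherent state $\Omega$ of amplitude $\rho/\sqrt\omega$.
It is the unique zero eigenvector of the number operator
\begin{equation}
N=\int_0^\infty\Big(b_{\rm out}-\frac\rho{\sqrt\omega}\Big)^\dagger
\Big(b_{\rm out}-\frac\rho{\sqrt\omega}\Big)d\omega ,
\end{equation}
so that $1-|\Omega\rangle\langle\Omega|\le N$. For normalized $\chi$, equations
(\ref{split}) and (\ref{shift}) give
\begin{equation}
\langle N\rangle=\int_0^\infty R(\omega)\,
\|\chi(\cdot+\omega)-\chi\|^2\,\frac{d\omega}\omega\;\le\;2E_R\|\chi'\|,
\label{N}
\end{equation}
because the norm in the integrand is at most $2$ and also at most
$\omega\|\chi'\|$. When $\chi(0)=0$, the norm $\|\chi'\|$ is the root mean square
arrival time of the pulse, measured from $v=0$.

Let a message of any dimension $D$ be written in the wave functions
$\sin(n\pi E/B)$, $n=1,\dots,D$, supported on $0<E<B$. On their span
$\|\chi'\|\le\pi D\|\chi\|/B$. Put $\delta=2\pi DE_R/B$, and take $B$ so large
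that $\delta<1$. By (\ref{N}), the map $M=(\langle\Omega|\otimes1)S$ from this
span into the hole satisfies $1-\delta\le M^\dagger M\le1$. In its polar
decomposition $M=J|M|$, the factor $J$ is an isometry, and for every normalized
message
\begin{equation}
\|S\chi-\Omega\otimes J\chi\|^2=2-2\langle\chi,|M|\chi\rangle
\le2\delta=\frac{4\pi DE_R}{B}.\label{total}
\end{equation}
So for $B\gg DE_R$, {\it the whole message is transferred to the hole, while the
charge comes back in a fixed state which knows nothing about it}. In \cite{GM}
total loss was obtained only in the limit $\Phi\to\infty$, where there is no
barrier at all.

A sender who wants the information back would of course choose a different
encoding, and might use many fermions. We now find the best that can be done.
Let the signal be an arbitrary state, of any energy, of finitely many
orthonormal modes $h_j(\omega)$ of $b_{\rm in}$. In fermionic language these are
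states of fermion-antifermion pairs. We say that the signal has duration $\tau$
if
\begin{equation}
\sum_j|h_j(\omega)|^2\le\frac\tau{2\pi},\label{dur}
\end{equation}
which is the usual count of $\tau/2\pi$ modes per unit frequency. The receiver
collects all the outgoing radiation, and may exchange classical messages freely
with the sender. Let ${\cal Q}$ be the quantum capacity of this arrangement, in
natural units of information. The recovery rate $\Gamma$ is defined as the limit,
for $\tau\to\infty$, of the supremum of ${\cal Q}/\tau$ over all choices of modes.

The result we need from information theory is that of Pirandola, Laurenza,
Ottaviani and Banchi \cite{PLOB}. Independent bosonic modes subject to pure
loss, with transmissivities $R_j$, have the two-way assisted quantum capacity
$-\sum_j\ln(1-R_j)$. Scattering by black holes was treated mode by mode as a
Gaussian channel in \cite{BA}, and capacities were integrated over frequency
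in \cite{WLJ}.

The sum in (\ref{dur}) is unchanged by a unitary change of basis, so we can
arrange that $\int\bar h_ih_jT\,d\omega=T_j\delta_{ij}$. The functions
$\rho h_j$ are then orthogonal, with squared norms $1-T_j$. By (\ref{split}) the
channel is a product of pure loss channels with $R_j=1-T_j$. Jensen's
inequality and (\ref{dur}) give
\begin{equation}
{\cal Q}=\sum_j\ln\frac1{T_j}\le\sum_j\int|h_j|^2\ln\frac1T\,d\omega
\le\frac\tau{2\pi}\int_0^\infty\ln\frac1T\,d\omega .
\end{equation}
Conversely, take the $h_j$ to be constant on successive frequency bins of width
$2\pi/\tau$, using as many bins as desired. Then $T_j$ is the average of $T$ over
a bin. These averages converge to $T$ almost everywhere as $\tau\to\infty$, and
Fatou's lemma shows that the bound is attained in the limit. Hence
\begin{equation}
\Gamma=\frac1{2\pi}\int_0^\infty\ln\frac1T\,d\omega .\label{G1}
\end{equation}

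This integral can be evaluated without knowing $T$. For rapidly decreasing
potentials it is given by the first trace identity of Zakharov and Faddeev
\cite{ZF}, which has been applied to greybody factors in \cite{LS}. Related
identities are used as resource limits for photonic scattering in \cite{Phot}.
Since our potentials need not decrease in the throat, we give a derivation
valid for all of them, using the step by step idea of \cite{KS}.

At $s=-i\omega$, consider the local incident amplitude
\begin{equation}
{\cal A}(x)=\tfrac12(U+U'/s)=\tfrac12U(1+Y_-).
\end{equation}
It never vanishes, and $|{\cal A}|\to1$ at $+\infty$. The wave equation gives
${\cal A}'/{\cal A}=s+V/[s(1+Y_-)]$, while (\ref{Wr}) gives
$T=|{\cal A}|^2\,4\re Y_-/|1+Y_-|^2\le|{\cal A}|^2$. Consequently
\begin{equation}
\ln\frac1T\ge2\re\frac{G_x(s)}s,\qquad
G_x(s)=\int_x^\infty\frac{V(y)\,dy}{1+Y_-(y,s)} .\label{step}
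\end{equation}
The function $G_x$ is analytic for $\re s>0$, real on the real axis, and bounded
by $\int_x^\infty V$. For $0<s_1<s_2$, apply Cauchy's theorem in the right half
plane to $sG_x(s)[(s^2-s_1^2)^{-1}-(s^2-s_2^2)^{-1}]$. The result is
\begin{equation}
\int_0^\infty w(\omega)\,2\re\frac{G_x(-i\omega)}{-i\omega}\,d\omega
=\pi\,[G_x(s_2)-G_x(s_1)],\label{Cauchy}
\end{equation}
where
\[
w(\omega)=\frac{\omega^2}{\omega^2+s_1^2}-\frac{\omega^2}{\omega^2+s_2^2}.
\]
As $s_1\to0$ and $s_2\to\infty$, the positive weight $w$ increases to 1. By the
remarks following (\ref{Poisson}), $Y_-(y,s_2)\to1$, and $Y_-(y,s_1)\to\infty$
wherever $V(y)>0$. Dominated convergence then gives
$G_x(s_2)\to\frac12\int_x^\infty V$ and $G_x(s_1)\to0$. We conclude that
\[
\int_0^\infty\ln\frac1T\,d\omega\ge\frac\pi2\int_x^\infty V\,dy
\]
for every $x$. If $V$ is not integrable, the left side is therefore infinite. If
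$V$ is integrable, then $u\propto e^{sx}$ far down the throat and $Y_-\to1$
there. In that case (\ref{step}) is an equality at $x=-\infty$, and
(\ref{Cauchy}) gives an equality by monotone convergence. In both cases the
integral is $E_c$, so that
\begin{equation}
\Gamma=\frac14\int_{-\infty}^\infty V\,dx=\frac{E_c}{2\pi}=\frac{e^2}{4\pi C}.
\label{rate}
\end{equation}
{\it The recovery rate is the charging energy of the hole divided by Planck's
constant.} The shape of the barrier does not matter. As $R\le\ln(1/T)$, we have
also proved that $E_R\le E_c$.

To apply these results we need two standard facts about the wave equation. If
$\omega^2$ lies below the limit of $V$ at $-\infty$, the spectrum on the left
half line is discrete there. Then $u$ can be chosen real, and $T=0$. If
$\omega^2$ lies above this limit and $V$ has bounded variation, $u$ is
asymptotic to the WKB wave $k^{-1/2}\exp(-i\int k\,dx)$, where
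$k=\sqrt{\omega^2-V}$ \cite{Weid}. This wave carries flux, and $T>0$.

For bounded variation and frequencies above the top of the barrier, one also
has $|\rho|\le\tanh\int|k'/2k|\,dx$ \cite{Visser}. Suppose that $V\le m^2$, and
that $V$ is monotonic or has a single maximum. Then $\int|V'|\,dx\le2m^2$, so
$|\rho|\le m^2/\omega^2$ for $\omega^2\ge2m^2$. Hence
\begin{equation}
E_R\le\sqrt2\,m+\int_{\sqrt2m}^\infty\frac{m^4}{\omega^4}\,d\omega<2m.\label{ER}
\end{equation}
Total loss can thus occur even when $E_c$ is infinite.

Consider first the linear dilaton, $g=e^{-\kappa x}$. For $\Phi=0$ the potential
rises without limit. Then $T=0$ and $p=1$, which is the result of \cite{AS,PST}.

For the choice $e^2\Phi/\pi=g^2$ made in \cite{GM}, we have
\begin{equation}
V=\frac{e^2}{2\pi\cosh2\kappa x},\qquad \Gamma=\frac{e^2}{16\kappa}.
\end{equation}
Here $T>0$ at all frequencies, so information is lost at every energy. By
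(\ref{total}), it is lost completely when $B\gg De^2/\kappa$. The violation of
unitarity found in \cite{GM} is confirmed, but its interpretation has to be
amended: only neutral quanta stay in the hole, and never the charged particle.

A constant $\Phi>0$ gives a monotonic step of height $1/\Phi$. Fermions below
the energy $\Phi^{-1/2}$ are scattered unitarily, but by (\ref{total}) and
(\ref{ER}) messages with $B\gg D\,\Phi^{-1/2}$ are lost completely. The
regularization therefore need not depend on position for the loss to occur.

Now let $\Phi=0$, and vary the black hole instead. If the Maxwell term in four
dimensions is $-\frac14e^{-2a\varphi}F^2$, with $a\ge0$, the magnetic solutions
are \cite{GibM,GHS}
\begin{gather}
ds^2=-\lambda^2dt^2+\lambda^{-2}dr^2+\ell^2(d\theta^2+\sin^2\theta\,d\phi^2),
\nonumber\\
\lambda^2=\Big(1-\frac{r_+}r\Big)\Big(1-\frac{r_-}r\Big)^{\frac{1-a^2}{1+a^2}},
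\qquad
\frac{\ell^2}{r^2}=e^{-2a\varphi}=\Big(1-\frac{r_-}r\Big)^{\frac{2a^2}{1+a^2}} .
\end{gather}
The hole of \cite{AS,PST,GM} has $a=1$ and $r_-=r_+$. With one quantum of
magnetic flux, the lowest partial wave is a single two dimensional Dirac
fermion. Its action is Weyl invariant, and so takes the flat form in the
coordinate $x$ defined by $dx=dr/\lambda^2$. Integrating the Maxwell term over
the sphere, as in \cite{Yi}, we get (\ref{L}) with
$g^2=\lambda^2e^{2a\varphi}/4\pi\ell^2$. Writing $\alpha=e^2/4\pi$, we have
\begin{equation}
V=\frac{\alpha}{\pi r^2}\Big(1-\frac{r_+}r\Big)
\Big(1-\frac{r_-}r\Big)^{\frac{1-5a^2}{1+a^2}},\qquad
V\,dx=\frac\alpha\pi\Big(1-\frac{r_-}r\Big)^{-\frac{4a^2}{1+a^2}}\frac{dr}{r^2}.
\label{V4}
\end{equation}
For an extremal hole, put $y=1-r_+/r$ and $m^2=\alpha/\pi r_+^2$. Then
\begin{equation}
V=m^2(1-y)^2\,y^{\frac{2-4a^2}{1+a^2}},\qquad
\frac{dx}{dy}=\frac{r_+}{(1-y)^2}\,y^{-\frac2{1+a^2}},
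\end{equation}
and the bottom of the throat is at $y=0$.

If $1/2<a^2\le1$, the throat is infinitely long in $x$ and $V\to\infty$ along it,
so $T=0$. If $a>1$, it ends at a finite point $x_*$, where $V$ diverges as
$(x-x_*)^{-(4a^2-2)/(a^2-1)}$. The power exceeds 4, so no boundary condition is
needed. The spectrum on the left is again discrete and $T=0$, as was expected
in \cite{AS}.

If $a^2=1/2$, the potential rises monotonically to $m^2$. Information is
preserved below the energy $m$ and is lost above it.

If $a^2<1/2$, the potential has a single maximum, lower than $m^2$, and tends to
zero in the throat. Information is then lost at every energy.

In both of the last two cases (\ref{ER}) applies, and messages with
$B\gg D\sqrt\alpha/r_+$ are lost completely. For small $\alpha$ this is
compatible with $B\ll1/r_+$, below the scale of the higher partial waves. These
holes have zero temperature, so the vacuum is the appropriate state for $d$. We
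have therefore shown that {\it with one species of fermion and the conventional
regularization, an extremal hole preserves information at all energies if and
only if $a^2>1/2$}. This differs from the value $a=1$ at which a gap appears for
neutral fields \cite{HW}.

A second critical coupling follows from (\ref{rate}) and (\ref{V4}). For
extremal holes,
\begin{equation}
\Gamma=\frac{\alpha}{4\pi r_+}\,\frac{1+a^2}{1-3a^2}\quad(a^2<\tfrac13),
\qquad\quad\Gamma=\infty\quad(a^2\ge\tfrac13).\label{rate4}
\end{equation}
A nonnegative $\Phi$ can only lower $V$. For $a^2<1/3$, both the finiteness of
$\Gamma$ and the total loss of short pulses therefore hold for {\it every} such
regularization.

Away from extremality the modes $d$ are thermal. A thermal state is a mixture
of coherent states, so its effect is to add random displacements to
$b_{\rm out}$, which cannot increase the capacity. Equation (\ref{rate}) is then
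an upper bound. For $a=1$ it reads $\Gamma\le\alpha/[4\pi(r_+-r_-)]$, so even this
hole returns information at a finite rate unless it is exactly extremal.

In sum, the charge of the fermion and its information have different fates. The
charge is governed by the limit of zero frequency, where every barrier is
opaque. The information is spread over all frequencies up to the energy of the
fermion, and is divided between the exterior and the hole according to
(\ref{S}). It is lost completely for short pulses whenever $E_R$ is finite, and
no encoding recovers it faster than $e^2/4\pi C$. For extremal holes in the
conventional regularization, loss sets in at $a^2=1/2$ and the recovery rate
becomes finite below $a^2=1/3$.

It may seem puzzling that for $1/3\le a^2\le1/2$ the rate $\Gamma$ is infinite
although short pulses are totally absorbed. The two statements concern
different encodings. The rate is approached by loading the best reflected modes
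very heavily, with no limit on the energy, and a single short pulse does
nothing of the kind. An energy constraint can only reduce the rate \cite{PS}.
It should also be kept in mind that for $a>0$ the extremal geometry is singular
at the bottom of the throat. As in \cite{GM}, loss means that the information
travels towards that region and does not return within the fixed background.
We have not determined whether gravitational back reaction eventually
releases it.

The formula for the rate extends to several species of charges $e_i$, with each
Landau zero mode counted as a species. Only the boson proportional to
$\sum_ie_i\sigma_i$ feels a potential \cite{AS}, which is (\ref{V}) with $e^2$
replaced by $\sum_ie_i^2$. The other bosons have $T=1$ and contribute nothing to
(\ref{G1}). Hence $\Gamma=\sum_ie_i^2/4\pi C$, and the recovery rate is again
fixed by electrostatics alone.

\end{document}
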